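\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remarks}[thm]{Remarks}
\newcommand{\eps}{\epsilon}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
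\newcommand{\cZ}{\mathcal{Z}}\newcommand{\bfX}{\mathbf{X}}
\newcommand{\va}{\mathsf{a}}\newcommand{\vb}{\mathsf{b}}
\newcommand{\vo}{\mathsf{o}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ASL}{ASL}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A power saving for orthogonal lattices]{Integer points on spheres and their orthogonal lattices: a power saving for almost all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Einsiedler and Shapira showed that the primitive integer points on the sphere of radius $\sqrt D$ equidistribute jointly with the shapes of their orthogonal lattices, when $D$ is square-free and satisfies two congruence conditions. We prove, with no such conditions, that the error is $O(D^{-1/8+\eps})$ in mean square over $D$. In particular it is bounded by a negative power of $D$ for all but $O(X^{3/4+\eps})$ of the $D\le X$. We also obtain a power saving for the orthogonal grids outside a sparse set of $D$. The proof combines the action of small split primes with a duality that lowers the discriminant.
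\end{abstract}

\maketitle

\section{Introduction}

By the work of Legendre and Gauss, the set
\[
\bS^2(D)=\{v\in\bZ^3_{\rm prim}:\|v\|^2=D\}
\]
is non-empty exactly when $D$ lies in $\bD=\{D\ge1:D\not\equiv0,4,7\bmod 8\}$. Linnik \cite{Lin} showed that the directions of these vectors equidistribute on the unit sphere $\bS^2$, provided a fixed odd prime splits in $\bQ(\sqrt{-D})$. Duke \cite{Du}, following Iwaniec \cite{Iw}, removed the splitting condition and bounded the error by a negative power of $D$. This paper is about such a bound in the joint problem studied by Aka, Einsiedler and Shapira \cite{AES}.

We recall their construction. For $v\in\bS^2(D)$ let $\Lambda_v=\bZ^3\cap v^\perp$. Rotating $\Lambda_v$ into $\bR^2$ and scaling it to covolume one gives its \emph{shape}
\[
[\Lambda_v]\in\cX_2=\SO_2(\bR)\backslash\SL_2(\bR)/\SL_2(\bZ).
\]
More precisely, take $k_v\in\SO_3(\bR)$ with $k_vv=\|v\|e_3$ and $g_v\in\SL_3(\bZ)$ with $g_v^tv=e_3$, and put $a_r=\diag(r^{-1/2},r^{-1/2},r)$. Then $a_{\|v\|}k_vg_v$ lies in the group $\ASL_2(\bR)$ of matrices in $\SL_3(\bR)$ with last row $(0,0,1)$. Its class
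\[
[\Delta_v]\in\cY_2=\SO_2(\bR)\backslash\ASL_2(\bR)/\ASL_2(\bZ)
\]
is the \emph{orthogonal grid} of $v$, and $[\Lambda_v]$ is the image of $[\Delta_v]$ in $\cX_2$. Let $\tilde\mu_D$ and $\tilde\nu_D$ be the distributions of $(v/\|v\|,[\Lambda_v])$ and $(v/\|v\|,[\Delta_v])$ when $v$ is uniform in $\bS^2(D)$.

The main theorem of \cite{AES} says that $\tilde\mu_D$ converges to the uniform probability measure $m_{\bS^2}\otimes m_{\cX_2}$ as $D\to\infty$ through square-free $D\in\bD$ for which $-D$ is a non-zero square modulo two fixed odd primes. It rests on the classification of joinings in \cite{EL} and gives no rate. To measure the rate we set
\[
\cE(D)=\sup_{\|F\|_{C^3}\le1}\Bigl|\int F\,d\tilde\mu_D-\int F\,d(m_{\bS^2}\otimes m_{\cX_2})\Bigr|.
\]
Here $\|F\|_{C^s}$ is the supremum of the right-invariant derivatives of order at most $s$ of the lift of $F$ to the group. We do not ask $F$ to have compact support. In the appendix to \cite{AES}, Zhang raises the problem of saving a power of $D$ in the corresponding Weyl sums. As $\bS^2(D)$ has $D^{1/2+o(1)}$ elements, square-root cancellation suggests the following.

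\begin{conjecture}\label{conj}
For $D\in\bD$ and $\eps>0$ we have $\cE(D)\ll_\eps D^{-1/4+\eps}$.
\end{conjecture}

We obtain half of this exponent in mean square.

\begin{thm}[Main Theorem]\label{thm:main}
For all $\eps>0$ and $X\ge1$,
\[
\sum_{D\in\bD,\ D\le X}\cE(D)^2\ll_\eps X^{3/4+\eps}.
\]
In particular, if $0<\delta<\frac18$, then $\cE(D)\le D^{-\delta}$ holds for all $D\in\bD$ up to $X$ with $O_\eps(X^{3/4+2\delta+\eps})$ exceptions.
\end{thm}

It is conjectured in \cite{AES} that the measures $\tilde\nu_D$ equidistribute as well. For them we obtain a smaller power.

\begin{thm}\label{thm:grids}
There are $\delta>0$ and a set $A\subset\bD$ with $|(\bD\setminus A)\cap[1,X]|\ll X^{1-\delta}$ such that, for every $F\in C_c^\infty(\bS^2\times\cY_2)$ and every $D\in A$,
\[
\int F\,d\tilde\nu_D=\int F\,d(m_{\bS^2}\otimes m_{\cY_2})+O_F(D^{-\delta}).
\]
\end{thm}

\begin{remarks}
Khayutin \cite{Kh} extended the theorem of \cite{AES} to grids and to $D$ that need not be square-free. He keeps the two split primes and has no rate. Blomer and Brumley \cite{BB} obtained a logarithmic rate in a closely related problem under GRH. The closest earlier work is that of Blomer, Brumley and Radziwi\l\l\ \cite{BBR}. For square-free $D$ they replace the congruence conditions by a small zero-free region for the associated quadratic $L$-function. This region is known to exist for all but $O((\log\log X)^{1+o(1)})$ of the $D\le X$, and the zero-free half-plane announced in \cite{OAI} provides it for all large $D$. Their error term for $\tilde\mu_D$ is at best $(\log\log D)^{-1/2}$. Our exceptional set is larger than theirs, but outside it the error is a power of $D$. We use no zero-free region beyond Siegel's theorem. As far as we know, a polynomial rate was not available for any set of $D$ of positive density.

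The results of Maass \cite{Ma}, Schmidt \cite{Sch}, Zhang \cite[Appendix]{AES}, and Horesh and Karasik \cite{HK} concern the union of all the spheres in a ball or a shell. There the errors of different spheres may cancel, which cannot happen in Theorem \ref{thm:main}.

Conjecture \ref{conj} remains open: we do not treat every $D$, and we reach $\frac18$ rather than $\frac14$. The exponent $\frac14$ cannot be exceeded even in mean square. This follows from the Rankin--Selberg asymptotic for the theta series of the harmonic polynomial $v_1^4+v_2^4+v_3^4-\frac35\|v\|^4$. For bounded Lipschitz test functions, smoothing gives the error $O(\cE(D)^{1/3})$, which is $O(D^{-1/24+\eps})$ for almost all $D$.

Averaging a test function over torus translates before applying the Cauchy--Schwarz inequality is the form of amplification developed by Venkatesh \cite{Ve}. Small split primes are also the source of the saving in \cite{BBR}. Poisson summation over $3\times2$ matrices underlies the functional equation of Maass \cite{Ma}. The idea of iterating a summation formula by means of positivity comes from Heath-Brown's quadratic large sieve \cite{HB}; see also \cite{Li}. What we add is that the correlations produced by the amplifier are self-dual under Poisson summation (Proposition \ref{prop:dual}), and a descent that exploits this (Proposition \ref{prop:descent}).
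\end{remarks}

\section{Notation and organization of the paper}\label{sec:not}

Let $\bG=\SO_3\times\SL_2$, $G=\bG(\bR)$, $\Gamma=\bG(\bZ)$ and $K_p=\bG(\bZ_p)$. We give $\bfX=\bG(\bA)/\bG(\bQ)$ its invariant probability measure. Both factors of $\bG$ have class number one, so $\bG(\widehat\bZ)\backslash\bfX=G/\Gamma$, and we view functions on $G/\Gamma$ as functions on $\bfX$. We write $f^g(x)=f(gx)$. The value of $\eps>0$ may change from line to line, and implied constants may depend on it.

For an odd prime $p$ fix a basis $x_1,x_0,x_{-1}$ of $\bZ_p^3$ such that $x_i\cdot x_j$ is a unit if $i+j=0$ and vanishes otherwise. Let $y_1,y_{-1}$ be the standard basis of $\bZ_p^2$. Define $t_p=(t_p',t_p'')\in\bG(\bQ_p)$ by
\[
t_p'x_i=p^ix_i,\qquad t_p''y_j=p^jy_j .
\]
The double coset $K_pt_pK_p$ is symmetric and consists of $p(p+1)^2$ cosets of $K_p$. For odd square-free $n$ put $t_n=\prod_{p\mid n}t_p$.

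We use three standard facts.
\begin{enumerate}
\item[(A)] For $D\in\bD$ we have $D^{1/2-\eps}\ll|\bS^2(D)|\ll D^{1/2+\eps}$ (Gauss, Siegel).
\item[(B)] The operator of averaging over $K_pt_pK_p$ has norm at most $4p^{-1/2}$ on the functions of mean zero in $L^2(G/\Gamma)$. For $\SO_3$ this follows from Deligne's theorem, see \cite{LPS}. For $\SL_2$ the exponent $\frac14$ towards the Ramanujan conjecture suffices, and $\frac7{64}$ is known \cite{KS}.
\item[(C)] If $T<\bG(\bQ)$ is abelian, the same operator has norm at most $6p^{-3/2}$ on $L^2(\bG(\bA)/T)$. For $\SL_2$ alone the bound is $3p^{-1}$. Indeed, $T$ is amenable, so this representation is weakly contained in the regular one \cite[Appendices F, G]{BHV}. On the $(p+1)$-regular tree, summation over the spheres of radius one and two has norm $2\sqrt p$ and $3p-1$.
\end{enumerate}

A \emph{basic function} is a product $\omega\otimes\phi$ of mean zero on $G/\Gamma$, where $\omega$ and $\phi$ are real measurable functions on the two factors, bounded by $1$. A \emph{test function} is a translate $f^h$ of a basic function by some $h\in\bG(\bA_f)$. We call it \emph{unramified at $p$} if $h_p$ is the identity.

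In \S\ref{sec:orbits} we place the torus orbits of all discriminants in one adelic space. On it we define operators $\cT_p$, which play the role of the prime ideals above $p$ for all $D$ at once. In \S\ref{sub:dual} we show that the correlation of a test function with its image under $\cT_n$, at discriminants of size $X$, equals a correlation of the same kind at discriminants of size $n^4/X$, up to a small error. In \S\ref{sub:descent} we iterate this relation, and in \S\ref{sub:proof} we deduce Theorem \ref{thm:main}. Grids are treated in \S\ref{sec:grids}.

\section{Joined torus orbits and their neighbours}\label{sec:orbits}

Let $V(\bQ)=\bQ^3\otimes\bQ^2$ be the space of $3\times2$ matrices $M=(u_1,u_2)$, and let $\widehat V=V(\widehat\bZ)$. The group $\bG$ acts by $(g_1,g_2)M=g_1Mg_2^t$. It preserves
\[
\disc M=\det(M^tM)=\|u_1\times u_2\|^2
\]
and the symplectic form $[M,M']=u_1\cdot u_2'-u_2\cdot u_1'$. On $V(\bR)$ we use the Euclidean norm and the Gaussians $W_B(M)=\exp(-\pi\|M\|^2/B^2)$.

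\subsection{One space for all discriminants}
Let $V^\circ\subset V(\bQ)$ be the set of matrices of rank two, and put
\[
\cZ=(\bG(\bA)\times V^\circ)/\bG(\bQ),\qquad (g,M)\gamma=(g\gamma,\gamma^{-1}M).
\]
We give $\cZ$ the measure $dz$ obtained by summing over $M$ and integrating over $\bfX$. The left action of $\bG(\bA)$ preserves it. A point $z=[g,M]$ determines a point of $\bfX$ and a vector $gM\in V(\bA)$, whose components we denote by $M_\infty(z)$, $M_p(z)$ and $M_f(z)$. In this way functions on $\bfX$, $V(\bR)$ or $V(\bA_f)$ become functions on $\cZ$.

By a \emph{lattice} in $V(\bA_f)$ we mean a compact open subgroup $\Omega=\prod_p\Omega_p$, and we normalize $\vol\widehat V=1$. Put
\[
\langle\psi,\psi'\rangle_{B,\Omega}=\frac1{B^6\vol\Omega}\int_\cZ\psi\,\overline{\psi'}\,W_B1_\Omega\,dz,
\]
and write $\|\cdot\|_{B,\Omega}$ for the associated norm.

Let $M_0=(e_1,e_2)$. Its stabilizer $T_0$ in $G$ is the diagonal copy of $\SO_2(\bR)$. For an integral $M$ of discriminant $D>0$ choose $g_M\in G$ with $g_MM=D^{1/4}M_0$. Define a measure on $G/\Gamma$ by
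\[
\sigma_D(f)=\sum_M\int_{T_0}f(tg_M\Gamma)\,dt,
\]
where $dt$ has mass one and $M$ runs over the $\SL_2(\bZ)$-classes of such matrices. A class is the same as a vector $v\in\bS^2(D/l^2)$ together with a sublattice of index $l$ in $\Lambda_v$, for some $l$ with $l^2\mid D$. Hence $r(D)=\sigma_D(1)$ satisfies
\begin{equation}\label{eq:r}
r(D)\ll D^{1/2+\eps},\qquad\sum_{D\le Y}r(D)\ll Y^{3/2}.
\end{equation}
Let $\sigma_D^*$ be the part of $\sigma_D$ with $l=1$. Let $H_l$ be the Hecke operator on $\SL_2(\bR)/\SL_2(\bZ)$ that sums over the rescaled sublattices of index $l$. Then
\begin{equation}\label{eq:imprim}
\sigma_D(f)=\sum_{l^2\mid D}\sigma^*_{D/l^2}(H_lf).
\end{equation}
If $l=1$ and $g_M=(k,g_2)$, then $k^{-1}e_3=v/\|v\|$, and $[\Lambda_v]$ is the shape of $g_2^{-t}\bZ^2$. This lattice is a rotation of $g_2\bZ^2$. So for an $\SO_3(\bZ)$-invariant function $F$ on $\bS^2\times\cX_2$, lifted to $G/\Gamma$, we have
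\begin{equation}\label{eq:mu}
\sigma_D^*(F)=|\bS^2(D)|\,\tilde\mu_D(F).
\end{equation}

\begin{lem}\label{lem:mass}
Let $\cZ_D=\{z:M_f(z)\in\widehat V,\ \disc z=D\}$. For a suitable Haar measure on $G$, bounded $f$ on $G/\Gamma$, and bounded, rapidly decreasing $\kappa$ on $V(\bR)$,
\begin{equation}\label{eq:unfold}
\int_{\cZ_D}\kappa f\,dz=\int_G\kappa(D^{1/4}gM_0)\,\sigma_D(f^g)\,dg .
\end{equation}
Moreover $\|1\|_{B,\widehat V}\ll1$ for all $B>0$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:unfold} is $\int_{G/\Gamma}f(g\Gamma)\sum_M\kappa(gM)\,dg$, with $M$ running over all integral matrices of discriminant $D$. The group $\SL_2(\bZ)$ has finite index in $\Gamma$ and acts freely on these. We unfold, substitute $g\mapsto gtg_M$, and average over $t\in T_0$. This gives \eqref{eq:unfold}.

The function $g\mapsto\|gM_0\|^2=\|g_2\|^2$ sends Haar measure to a multiple of Lebesgue measure on $[2,\infty)$. So \eqref{eq:unfold} and \eqref{eq:r} give
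\[
\|1\|_{B,\widehat V}^2\ll B^{-4}\sum_Dr(D)D^{-1/2}e^{-2\pi\sqrt D/B^2}\ll1.\qedhere
\]
\end{proof}

\subsection{Neighbours}
Let $p$ be an odd prime, and let $1_p$ be the indicator function of $\{z:M_p(z)\in V(\bZ_p)\}$. With $\vol K_p=1$ we define
\[
\cT_p\psi(z)=1_p(z)\int_{K_pt_pK_p}(1_p\psi)(h^{-1}z)\,dh .
\]
These operators commute with each other, and we put $\cT_n=\prod_{p\mid n}\cT_p$ for odd square-free $n$. Also, $\cT_p$ commutes with multiplication by any function of $M_\infty$ and of the $M_q$ with $q\ne p$, in particular by any function of the discriminant. If $\Omega_p=V(\bZ_p)$, then $\cT_p$ is self-adjoint for $\langle\cdot,\cdot\rangle_{B,\Omega}$.

A \emph{vertex} is a pair of lattices $\va=(L,N)$ in the $\bG(\bQ_p)$-orbit of $\vo=(\bZ_p^3,\bZ_p^2)$. We put $V_\va=L\otimes N$. We call $\vb=(L',N')$ a \emph{neighbour} of $\va$, and write $\vb\sim\va$ and $L'\sim L$, if $(\va,\vb)$ is a translate of $(\vo,t_p\vo)$. The relation $L'\sim L$ is Kneser's.

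The operator $\cT_p$ is large where $p^2$ divides the discriminant. To control this we need some lattices other than $\widehat V$. We call $\Omega_p\subset V(\bQ_p)$ \emph{admissible} if, for some vertex $\va$, either
\begin{enumerate}
\item[(I)] $\Omega_p=pV_\va$, or
\item[(II)] $pV_\va\subset\Omega_p\subset V_\vo$ and $[V_\vo:\Omega_p]\le p^4$.
\end{enumerate}
For odd square-free $d$, a lattice $\Omega$ is \emph{admissible of level $d$} if $\Omega_p$ is admissible for $p\mid d$ and equals $V(\bZ_p)$ for $p\nmid d$.

\begin{lem}\label{lem:local}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $p\nmid D$, then $\cT_p1=1+\bigl(\frac{-D}p\bigr)$ on $\cZ_D$.
\item With respect to $\|\cdot\|_{B,\widehat V}$, the operator $\cT_p$ has norm $O(p^{3/2})$. On the functions supported where $p\nmid\disc$ it has norm at most $2$.
\item Let $\Omega$ be admissible of level $d$, with $p\nmid d$. For bounded $\psi$,
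\[
\|\cT_p\psi\|_{B,\Omega}\ll\sup_{\Omega'}\|\psi\|_{B,\Omega'},
\]
where $\Omega'$ runs over the admissible lattices of level $dp$. The implied constant is absolute.
\end{enumerate}
\end{lem}

\begin{proof}
For $M\in V_\va$ let $\deg_\va M$ be the number of $\vb\sim\va$ with $M\in V_\vb$. Then $\cT_p1(z)=\deg_\vo M_p(z)$ on the support of $1_p$.

Let $\va=(L,N)$. We view $M$ as a linear map from the dual lattice $N^\vee$ to $L$. The binary form $Q(y)=My\cdot My$ has determinant $\disc M$. The $p(p+1)$ choices of $N'$ correspond to the primitive $y\in N^\vee$, modulo $p^2$ and up to units, through $pN'=\{w\in N:p^2\mid y(w)\}$. Since $pL\subset L'$, we have $M\in L'\otimes N'$ if and only if $My\in pL'$. Therefore
\[
\deg_\va M=\sum_{y\in\bP^1(\bZ/p^2)}\nu(My),\qquad \nu(u)=|\{L'\sim L:u\in pL'\}|.
\]
The $p+1$ lattices $L'$ correspond to the isotropic lines in $L/pL$. In a suitable basis $pL'=\langle p^2x_1,px_0,x_{-1}\rangle$, and the line is spanned by $x_{-1}$. We read off two facts about a primitive $u\in L$. It lies in $pL'$ if and only if it spans this line and $p^2\mid u\cdot u$. It lies in $L'$ if and only if it is orthogonal to this line, which happens for at most two $L'$. Thus, for any $u\in L$, we have $\nu(u)=0$ unless $p^2\mid u\cdot u$. In that case $\nu(u)=1$ if $u\notin pL$, and $\nu(u)\le2$ if $u\notin p^2L$.

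If $p\nmid\disc M$, every $My$ is primitive. Then $\deg_\va M$ is the number of zeros of $Q$ in $\bP^1(\bZ/p^2)$, and (1) follows from Hensel's lemma. Schur's test now gives the second assertion of (2). The first follows from (C), because $\cZ$ is a disjoint union of spaces $\bG(\bA)/T$, where $T$ is the stabilizer of some $M\in V^\circ$ and so is isomorphic to a group of plane rotations.

For (3) we bound the degree when $p\mid\disc M$. Suppose $M\notin pV_\va$, so that at most one $y$ has $My\in p^2L$. If $Q\not\equiv0\bmod p^2$, then $Q$ has at most $2p$ zeros, and $\deg_\va M\ll p$. If $Q\equiv0\bmod p^2$, then $\deg_\va M\ll p^2$. In this case the image of $M$ modulo $p$ is an isotropic line, so the primitive vectors in the image of $M$ all lie in the same $pL'$. They generate the image, so $M\in pL'\otimes N$. Altogether, on $V_\va$,
\begin{equation}\label{eq:deg}
\deg_\va\ll1_{p\nmid\disc}+p\,1_{p\mid\disc}+p^2\sum_{L'\sim L}1_{pL'\otimes N}+p^3\,1_{pV_\va}.
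\end{equation}

By the Cauchy--Schwarz inequality, $|\cT_p\psi|^2\le\cT_p1\cdot\cT_p|\psi|^2$. By self-adjointness, $\|\cT_p\psi\|_{B,\Omega}^2\le\langle w\psi,\psi\rangle_{B,\Omega}$, where
\[
w=\sum_{\va\sim\vo}1_{V_\vo\cap V_\va}\deg_\va
\]
is evaluated at $M_p(z)$. It suffices to show that $w\le\sum_ic_i1_{\Omega_i}$ with admissible $\Omega_i$, with $c_i\ge0$, and with $\sum_ic_i\vol\Omega_i\ll1$.

We insert \eqref{eq:deg}. By (1), the first term contributes at most $2\cdot1_{V_\vo}$. The third and fourth terms give lattices of type (I), each of volume $p^{-6}$, whose coefficients add up to $O(p^6)$. For the second term we may assume $\va=t_p\vo$. Write $M=\sum m_{i,j}\,x_i\otimes y_j$. Then $V_\vo\cap V_\va$ is defined inside $V_\vo$ by
\begin{equation}\label{eq:edge}
p^2\mid m_{1,1},\qquad p\mid m_{0,1}.
\end{equation}
On this lattice $\disc M$ is congruent modulo $p$ to a unit times $(m_{-1,1}m_{1,-1})^2$. So the condition $p\mid\disc M$ cuts out the union of two lattices of index $p^4$ in $V_\vo$. The one with $p\mid m_{-1,1}$ contains $pt_p''V_\vo$, and the one with $p\mid m_{1,-1}$ contains $pt_p'V_\vo$. Both are of type (II). There are $O(p^3)$ of them in all, each with coefficient $O(p)$, as required.
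\end{proof}

\section{Duality and descent}\label{sec:dual}

\subsection{A duality for the correlations}\label{sub:dual}
We write $\Omega^*$ for the dual of a lattice $\Omega$ with respect to the symplectic form.

\begin{prop}\label{prop:dual}
Let $\Omega$ be admissible of level $d$ and of type {\rm(II)} at every $p\mid d$. Choose $h\in\prod_{p\mid d}\bG(\bQ_p)$ with $dh\widehat V\subset\Omega$, and put $\Omega^\sharp=dh^{-1}\Omega^*\subset\widehat V$. Let $n$ be odd, square-free and coprime to $d$, and let $f$ be a test function unramified at the primes dividing $n$. If $B\ge d\sqrt n$, then
\[
\langle\cT_nf,f\rangle_{B,\Omega}=n^{-3}\int_\cZ f^h\,\cT_nf^h\;W_{nd/B}1_{\Omega^\sharp}\,dz+O\bigl((nd)^\eps n^{-1/2}\bigr).
\]
\end{prop}

We begin with some notation. For any lattice $\Omega$ and any $g\in\bG(\bA)$, the set
\[
\Omega_g=\{g_\infty M:M\in V(\bQ),\ g_fM\in\Omega\}
\]
is a lattice of covolume $1/\vol\Omega$ in $V(\bR)$. Let $\vartheta_{B,\Omega}(g)$ be the sum of $W_B$ over its elements of rank two. Put
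\[
\Omega[n]=\Omega\cap t_n\Omega,\qquad\Psi(g)=f(g)f(t_n^{-1}g),\qquad N_n=\prod_{p\mid n}p(p+1)^2\ll n^{3+\eps}.
\]
In the setting of the proposition, $f$ and $\Omega$ are invariant under $K_p$ for $p\mid n$. Hence
\begin{equation}\label{eq:corr}
\int_\cZ f\,\cT_nf\;W_B1_\Omega\,dz=N_n\int_{\bfX}\Psi\,\vartheta_{B,\Omega[n]} .
\end{equation}
The same formula holds for $f^h$, $\Psi^h$ and $\Omega^\sharp$.

The first claim is the source of the self-duality. Let $w_p\in\SL_2(\bZ_p)$ exchange $y_1$ and $y_{-1}$ up to sign, and put $s_n=\prod_{p\mid n}t_p''w_p$.

\begin{claim}\label{cl:modular}
We have $\Omega[n]^*=(nd)^{-1}s_nh\,\Omega^\sharp[n]$ and $\Psi(s_ng)=\Psi(g)$.
\end{claim}

\begin{proof}
Away from $n$ the first identity is the definition of $\Omega^\sharp$. At $p\mid n$, describe a lattice spanned by vectors $p^{c_{i,j}}x_i\otimes y_j$ by the list
\[
(c_{1,1},c_{0,1},c_{-1,1}\mid c_{1,-1},c_{0,-1},c_{-1,-1}).
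\]
By \eqref{eq:edge}, both $\Omega[n]_p$ and $\Omega^\sharp[n]_p$ are $(2,1,0\mid0,0,0)$. The symplectic form pairs $(i,j)$ with $(-i,-j)$, so the dual lattice is $(0,0,0\mid0,-1,-2)$. The image of $(2,1,0\mid0,0,0)$ under $t_p''w_p$ is $(1,1,1\mid1,0,-1)$, which is $p$ times the dual.

For the second identity write $f=\omega\otimes\phi$. The element $s_n$ acts only on the factor $\phi(g_2)\phi(t_n''^{-1}g_2)$ of $\Psi$. Since $t_p''w_p=w_pt_p''^{-1}$ and $\phi$ is invariant under $w_p$, it exchanges the two terms of this product.
\end{proof}

The matrices of rank one need separate treatment. For a Euclidean lattice $L$ of rank three put
\[
\rho_r(L)=\sum_{0\ne u\in L}e^{-\pi\|u\|^2/r^2}-\frac{r^3}{\covol L}.
\]
For a line $\ell\subset\bQ^2$ let $\Omega_{g,\ell}$ be the part of $\Omega_g$ coming from $M\in\bQ^3\otimes\ell$. Put $E_{B,\Omega}(g)=\sum_\ell\rho_B(\Omega_{g,\ell})$. The series $\sum_\ell1/\covol\Omega_{g,\ell}$ converges, by comparison with $\sum_{0\ne y\in\bZ^2}\|y\|^{-3}$.

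\begin{claim}\label{cl:poisson}
For every lattice $\Omega$ and every $B>0$,
\[
1+\vartheta_{B,\Omega}+E_{B,\Omega}=B^6\vol\Omega\cdot\bigl(1+\vartheta_{1/B,\Omega^*}+E_{1/B,\Omega^*}\bigr).
\]
\end{claim}

\begin{proof}
The symplectic form is obtained from the Euclidean inner product by an orthogonal map. This map takes the Euclidean dual $\Omega_g^\vee$ to $(\Omega^*)_g$. The subspace $Y=g_\infty(\bR^3\otimes\ell)$ is Lagrangian, so the map also takes $Y^\perp$ to $Y$. Hence
\[
\covol(\Omega^*)_{g,\ell}=\covol(\Omega_g^\vee\cap Y^\perp)=\vol\Omega\cdot\covol\Omega_{g,\ell}.
\]
It follows that the volume terms subtracted on the two sides of the claim are equal. What remains is the Poisson summation formula for $W_B$ and $\Omega_g$.
\end{proof}

\begin{claim}\label{cl:sing}
Let $\Omega\subset\widehat V$ have index $I$ coprime to $n$. For every $B>0$,
\[
\int_{\bfX}|E_{B,\Omega[n]}|\ll(nI)^\eps B^2n^{-3/2}.
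\]
\end{claim}

\begin{proof}
Let $L$ have successive minima $\lambda_1\le\lambda_2\le\lambda_3$. Counting lattice points gives $\rho_r(L)\ll(r/\lambda_1)^3$ for $r\le\lambda_1$, and $\rho_r(L)\ll(r/\lambda_1)^2$ for $\lambda_1\le r\le\lambda_3$. The first minimum of $L^\vee$ is at least $1/\lambda_3$. So for $r\ge\lambda_3$ Poisson summation gives $\rho_r(L)\ll1+\lambda_3^3/\covol L\ll(\lambda_3/\lambda_1)^2$. Therefore
\begin{equation}\label{eq:rho}
\int_0^\infty|\rho_r(L)|\,\frac{dr}{r^3}\ll\frac{1+\log(\lambda_3/\lambda_1)}{\lambda_1^2}.
\end{equation}

Write $\bfX=(G\times\bG(\widehat\bZ))/\Gamma$, with $g_\infty=(g_1,g_2)$ and $g_f=(k_1,k_2)$. If $\ell$ is spanned by the primitive vector $y\in\bZ^2$, then $\Omega[n]_{g,\ell}$ is isometric to $\|g_2y\|L$, where
\[
L=\{u\in\bZ^3:k_1u\otimes\eta\in\Omega[n]\},\qquad\eta=k_2y.
\]
Note that $L\supset n^2I\bZ^3$. We unfold the sum over $y$ as in Siegel's mean value formula. Then $(g_2y,\eta)$ is integrated against a constant multiple of Lebesgue measure on $\bR^2$ times the uniform measure on the primitive vectors of $\widehat\bZ^2$. Substituting $r=B/\|g_2y\|$ and using \eqref{eq:rho}, we get
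\[
\int_{\bfX}|E_{B,\Omega[n]}|\ll(nI)^\eps B^2\,\mathbb E\,\lambda_1(L)^{-2},
\]
where the expectation is over uniform and independent $k_1$ and $\eta$.

Write $n=n_0n_1n_2$ according to whether the $y_1$-coordinate of $\eta_p$ has valuation $0$, $1$, or at least $2$. A given factorization has probability at most $n_1^{-1}n_2^{-2}$. By \eqref{eq:edge}, every $u\in L$ satisfies $k_1u\in pt_p'\bZ_p^3$ for $p\mid n_0$ and $k_1u\in t_p'\bZ_p^3$ for $p\mid n_1$.

Fix $\eta$ and the components of $k_1$ at the primes dividing $n_0$. The first set of conditions says that $L\subset n_0L'$ for a lattice $L'$ in the genus of $\bZ^3$, hence isometric to $\bZ^3$. By the second, each vector of $L/n_0$ is orthogonal, for each $p\mid n_1$, to a uniformly random isotropic line in $L'/pL'$. A vector $cu$, with $u\in L'$ primitive and $c\ge1$, has this property with probability $O(c\,n_1^{-1+\eps})$. Consequently
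\[
\mathbb E\,\lambda_1(L/n_0)^{-4}\ll n_1^{-1+\eps}\sum_{c\ge1}c^{-3}\sum_{0\ne u\in\bZ^3}\|u\|^{-4}\ll n_1^{-1+\eps}.
\]
By the Cauchy--Schwarz inequality the conditional expectation of $\lambda_1(L)^{-2}$ is $O(n_0^{-2}n_1^{-1/2+\eps})$. Summing over the factorizations gives $\mathbb E\,\lambda_1(L)^{-2}\ll n^{-3/2+\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $I=[\widehat V:\Omega]\le d^4$, so that $\vol\Omega[n]=I^{-1}n^{-3}$. Insert Claim \ref{cl:poisson} into \eqref{eq:corr}. On the dual side substitute $g\mapsto s_nhg$, rescale by $nd$, and use Claim \ref{cl:modular}. This gives
\begin{align*}
\langle\cT_nf,f\rangle_{B,\Omega}={}&\frac{N_n}{n^3}\int_{\bfX}\Psi^h\,\bigl(1+\vartheta_{nd/B,\Omega^\sharp[n]}+E_{nd/B,\Omega^\sharp[n]}\bigr)\\
&-\frac{IN_n}{B^6}\int_{\bfX}\Psi\,\bigl(1+E_{B,\Omega[n]}\bigr).
\end{align*}
By \eqref{eq:corr}, the term with $\vartheta$ is the asserted main term. By (B) we have $\int\Psi^h=\int\Psi\ll n^{-1/2+\eps}$. Since $IB^{-6}\le n^{-3}$, this takes care of the two terms with $1$. The index of $\Omega^\sharp$ is $d^6/I$. So by Claim \ref{cl:sing} the two terms with $E$ contribute
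\[
\ll(nd)^\eps\Bigl(\frac{n^2d^2}{B^2}+\frac{d^4n^3}{B^4}\Bigr)n^{-3/2}\ll(nd)^\eps n^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The descent}\label{sub:descent}
Fix an integer $b\ge1$ and let $P$ be large. In this subsection implied constants may depend on $b$, and $Y\lesssim Z$ means $Y\ll P^\eps Z$. Divide the primes in $[P/2,P]$ into $5b+4$ \emph{blocks} $\cP_i$, each with $\gg P/\log P$ elements. For a set $J$ of indices let $\cP_J=\bigcup_{i\in J}\cP_i$. An \emph{amplifier on $J$} is an operator
\[
\cA_J=\prod_{i\in J}\cA_i,\qquad\cA_i=\frac1{|\cP_i|}\sum_{p\in\cP_i}c_p\cT_p,\qquad c_p\in\mathbb C,\quad|c_p|\le1.
\]

\begin{prop}\label{prop:descent}
Let $|J|=j\le b$. Let $f$ be a test function unramified at $\cP_J$. Let $\Omega$ be admissible of level $d\le P^{b-j}$, where $d$ has no prime factor in $\cP_J$. If $B\ge dP^{j+1}$, then every amplifier on $J$ satisfies
\[
\|\cA_Jf\|_{B,\Omega}^2\lesssim P^{-j}.
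\]
\end{prop}

\begin{proof}
We use induction on $j\ge0$, assuming the result for all smaller values.

\emph{Reduction to type {\rm(II)}.} Suppose $\Omega_p$ is of type (I). Then $\Omega=ph\Omega'$ with $h\in\bG(\bQ_p)$ and $\Omega'$ admissible of level $d/p$. The map $[g,M]\mapsto[hg,pM]$ preserves $dz$ and commutes with $\cT_q$ for $q\ne p$. Hence $\|\cA_Jf\|_{B,\Omega}=\|\cA_Jf^h\|_{B/p,\Omega'}$, and the hypotheses hold for the new data. So we may assume that Proposition \ref{prop:dual} applies to $\Omega$.

\emph{Repeated primes.} Given two amplifiers $\cA_J'$ and $\cA_J''$, write $\cA_i'\cA_i''=\cD_i+\cO_i$, where
\[
\cD_i=\frac1{|\cP_i|^2}\sum_{p\in\cP_i}c_p'c_p''\,\cT_p^2,\qquad\cO_i=\frac1{|\cP_i|^2}\sum_{p\ne q\in\cP_i}c_p'c_q''\,\cT_{pq}.
\]
A set of indices as a subscript again denotes the product. For $J'\subset J$ we have
\begin{equation}\label{eq:expand}
\cO_{J'}=\sum_{S\subset J'}(-1)^{|S|}\,\cD_S\,\cA'_{J'\setminus S}\,\cA''_{J'\setminus S}.
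\end{equation}
Suppose that $(f_1,B_1,\Omega_1)$ satisfies the hypotheses of the proposition for $J'$, and that $|J'\setminus S|<j$. Let $\cR$ be a bounded operator commuting with $\cT_p$ for $p\in\cP_{J'}$. We claim that
\begin{equation}\label{eq:diag}
\bigl|\langle\cR\,\cD_S\,\cA'_{J'\setminus S}\,\cA''_{J'\setminus S}f_1,f_1\rangle_{B_1,\Omega_1}\bigr|\lesssim\|\cR\|\,P^{-|J'|}.
\end{equation}
Indeed, $\cD_S$ is a combination of operators $\cT_e^2$, where $e\le P^{|S|}$ has one prime factor in each block of $S$. The absolute values of the coefficients add up to $\lesssim P^{-|S|}$. By self-adjointness, the left side of \eqref{eq:diag} is
\[
\lesssim\|\cR\|\,P^{-|S|}\sup_{e,\cA}\|\cT_e\cA f_1\|_{B_1,\Omega_1}^2,
\]
where $\cA$ runs over the amplifiers on $J'\setminus S$. Lemma \ref{lem:local}(3) removes $\cT_e$ and raises the level from $d_1$ to $d_1e$. We have $d_1e\le P^{b-|J'\setminus S|}$ and $B_1\ge d_1eP^{|J'\setminus S|+1}$. So the induction hypothesis bounds the supremum by $\lesssim P^{-|J'\setminus S|}$, and \eqref{eq:diag} follows.

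Now take $J'=J$, $\cA_J'=\cA_J^*$, $\cA_J''=\cA_J$ and $\cR=1$. Applying \eqref{eq:diag} to the non-empty sets $S$ in \eqref{eq:expand}, we get
\begin{equation}\label{eq:step1}
\|\cA_Jf\|_{B,\Omega}^2=\langle\cO_Jf,f\rangle_{B,\Omega}+O(P^{-j+\eps}).
\end{equation}

\emph{Duality.} We have $\cO_J=\sum_nc(n)\cT_n$, where $\sum|c(n)|\le1$ and $n$ runs over square-free numbers in $[(P/2)^{2j},P^{2j}]$. We apply Proposition \ref{prop:dual} to each term, with the same $h$ and $\Omega^\sharp$. The errors add up to $\lesssim P^{-j}$.

The dual weight depends on $n$, so we separate the variables. Put $B_1=2P^{j-1}$ and $n=P^{2j}e^{-s}$, with $0\le s\le2j\log2$. Then
\[
n^{-3}W_{nd/B}(M)=P^{-6j}\exp(3s-\lambda e^{2s}),\qquad\lambda=\frac{\pi B^2\|M\|^2}{d^2P^{4j}}\ge\frac{4\pi\|M\|^2}{B_1^2}.
\]
Multiply by a smooth cutoff in $s$ that equals $1$ on $[0,2j\log 2]$ and has compact support in $s>-\frac1{10}$. Fourier inversion and two integrations by parts give
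\[
n^{-3}W_{nd/B}(M)=P^{-6j}\,W_{B_1}(M)\int_\bR\kappa_\theta(M)\,n^{i\theta}\,\frac{d\theta}{1+\theta^2},
\]
where $\kappa_\theta$ is independent of $n$ and $\kappa_\theta\ll1$. The factor $n^{i\theta}$ is absorbed into the coefficients $c_p'$ and $c_p''$. Since $P^{-6j}B_1^6\ll P^{-6}$, we obtain
\begin{equation}\label{eq:step2}
|\langle\cO_Jf,f\rangle_{B,\Omega}|\lesssim P^{-j}+P^{-6}\sup\bigl|\langle\kappa\,\cO_Jf^h,f^h\rangle_{B_1,\widehat V}\bigr|.
\end{equation}
The supremum is over all choices of the coefficients and over the functions $\kappa=\kappa_\theta1_{\Omega^\sharp}$. These functions are uniformly bounded and commute with $\cT_p$ for $p\in\cP_J$.

\emph{Dropping two blocks.} On the set where $\disc>P^{4j}$ we have $\|M_\infty\|^2>2P^{2j}$, and so $W_{B_1}\le e^{-\pi P^2/4}W_{\sqrt2B_1}$. Also $|\cO_Jf^h|\le P^{O(1)}$ everywhere. By Lemma \ref{lem:mass} this set contributes $O(P^{-j})$ to the supremum in \eqref{eq:step2}.

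An integer $D\le P^{4j}$ has $O(1)$ prime factors in $[P/2,P]$. So by Lemma \ref{lem:local}(2), on the functions supported in $\cZ_D$ we have
\[
\|\cO_i\|\ll\bigl(1+P^{3/2}/|\cP_i|\bigr)^2\lesssim P.
\]
Let $J'$ be obtained from $J$ by removing $\min(j,2)$ indices, and put
\[
\cR=\kappa\,1_{\disc\le P^{4j}}\,\cO_{J\setminus J'}.
\]
Then $\|\cR\|\lesssim P^2$. If $j\ge2$, then $B_1\ge P^{|J'|+1}$, so \eqref{eq:diag} applies to $(f^h,B_1,\widehat V)$ for every $S\subset J'$. With \eqref{eq:expand} it gives
\[
|\langle\cR\,\cO_{J'}f^h,f^h\rangle_{B_1,\widehat V}|\lesssim P^{4-j}.
\]
If $j\le1$, then $J'$ is empty and the same bound follows from Lemma \ref{lem:mass}. The last term of \eqref{eq:step2} is therefore $\lesssim P^{-j-2}$. Together with \eqref{eq:step1} this completes the induction.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sub:proof}
Let $U=\{g\in G:\|g_2\|\le2\}$. This is a compact neighbourhood of the identity, and $UT_0=U$.

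\begin{prop}\label{prop:var}
Uniformly for basic functions $f$ and $X\ge1$,
\[
\sum_{D\le X}\int_U|\sigma_D^*(f^g)|^2\,dg\ll X^{7/4+\eps}.
\]
\end{prop}

\begin{proof}
We first bound the sum of $I_D=\int_U|\sigma_D(f^g)|^2\,dg$. Fix $b$, let $X$ be large, and put $B=P^{b+1}=X^{1/4}$. For any set $\cP$ of odd primes up to $P$ and any integer $s\ge1$,
\begin{equation}\label{eq:split}
\sum_{D\le X}\Bigl(\frac1{|\cP|}\sum_{p\in\cP}\Bigl(\frac{-D}p\Bigr)\Bigr)^{2s}\ll_sX|\cP|^{-s}+P^{2s}.
\end{equation}
To see this, expand the power. There are $O(|\cP|^s)$ tuples of primes whose product is a square. Each other tuple gives a non-principal character of modulus at most $P^{2s}$.

Call $D$ \emph{bad} if the average of $\bigl(\frac{-D}p\bigr)$ over some block is less than $-\frac12$. By \eqref{eq:split} with $s=b+1$, there are $O(X^{3/4+\eps})$ bad $D\le X$. Since $I_D\ll r(D)^2$, they contribute $O(X^{7/4+\eps})$.

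Any $D\le X$ has at most $4b+4$ prime factors in $[P/2,P]$. So there is a set $J$ of $b$ indices such that $D$ has no prime factor in $\cP_J$. Let $\cA_J$ be the amplifier with all $c_p=1$. If $D$ is not bad, Lemma \ref{lem:local}(1) shows that $\cA_J1$ is a constant $\alpha_D\ge2^{-b}$ on $\cZ_D$. Define $\kappa$ on the real matrices of discriminant $D$ by
\[
\kappa(D^{1/4}gM_0)=1_U(g)\,\sigma_D(f^g).
\]
This is well defined because $\sigma_D$ is $T_0$-invariant. By \eqref{eq:unfold} and self-adjointness,
\[
\alpha_DI_D=\int_{\cZ_D}\kappa\,\cA_Jf\,dz,\qquad\int_{\cZ_D}\kappa^2\,dz=r(D)I_D .
\]
On the support of $\kappa$ we have $W_B\gg1$. The Cauchy--Schwarz inequality now gives
\[
I_D\ll r(D)\int_{\cZ_D}|\cA_Jf|^2W_B\,dz .
\]
We sum over $D$ and over the $O_b(1)$ choices of $J$, and apply Proposition \ref{prop:descent} with $j=b$ and $\Omega=\widehat V$. The total is
\[
\ll X^{1/2+\eps}B^6P^{-b}=X^{7/4+\eps}P .
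\]
As $b$ is arbitrary, $\sum_{D\le X}I_D\ll X^{7/4+\eps}$.

It remains to pass to primitive vectors. The Hecke relations read
\[
\sum_lH_ll^{-s}=\prod_p(1-H_pp^{-s}+p^{1-2s})^{-1}.
\]
So \eqref{eq:imprim} inverts to $\sigma_D^*(f)=\sum_{l^2\mid D}\sigma_{D/l^2}(H_l^-f)$, where $H_l^-$ is multiplicative in $l$, with $H_p^-=-H_p$, $H_{p^2}^-=p$, and $H_{p^i}^-=0$ for $i\ge3$. These operators commute with $G$, and $H_l^-f$ is $O(l^{1+\eps})$ times a basic function. By the divisor bound, the sum in the proposition is
\[
\ll X^\eps\sum_{l\le\sqrt X}l^2(X/l^2)^{7/4}\ll X^{7/4+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to sum over $D\in\bD$ with $X/2<D\le X$, for large $X$. Let $\tau_D=\sigma_D^*/|\bS^2(D)|-m_{G/\Gamma}$. Let $f$ be a product of two complex measurable functions on the factors of $G/\Gamma$, each bounded by $1$. Then $f-\int f$ is a combination of boundedly many basic functions with bounded coefficients. So Proposition \ref{prop:var} and (A) give
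\begin{equation}\label{eq:tau}
\sum_D\int_U|\tau_D(f^g)|^2\,dg\ll X^{3/4+\eps}.
\end{equation}
In the definition of $\cE(D)$ we may average $F$ over $\SO_3(\bZ)$. Translation by $g\in U$ changes $C^3$-norms by a bounded factor. Hence, by \eqref{eq:mu}, for every $g\in U$,
\[
\cE(D)\ll\sup\{|\tau_D(F^g)|:F\in C^3(G/\Gamma),\ \|F\|_{C^3}\le1\}.
\]

In the cusp of $\SL_2(\bR)/\SL_2(\bZ)$ use the coordinates $k\diag(e^{-s},e^s)\bigl(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\bigr)$, with $k\in\SO_2(\bR)$ and $x\in\bR/\bZ$. The derivatives of $F$ of order at most three in these coordinates are bounded, uniformly in $s\ge0$. The region $s>\log X$ has measure $O(X^{-2})$. It misses the support of $g\sigma_D^*$, because non-zero vectors of $\Lambda_v$ have length at least $1$.

We cover the rest of $G/\Gamma$ by $O(\log X)$ product charts $Q$, each identified with a box in $\bR^6/\bZ^6$. We take a subordinate partition of unity $(\beta_Q)$ with uniformly bounded derivatives in these coordinates. For $\xi\in\bZ^6$ let $e_{Q,\xi}$ be the corresponding character on $Q$, extended by zero. It is a function to which \eqref{eq:tau} applies.

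The Fourier coefficients $c_\xi$ of $\beta_QF$ satisfy $\sum(1+\|\xi\|)^6|c_\xi|^2\ll1$. The Fej\'er mean of $\beta_QF$ of order $X$ approximates it uniformly to within $O(X^{-1}\log X)$. By the Cauchy--Schwarz inequality,
\[
\cE(D)^2\ll X^{-1}+\log X\sum_Q\sum_{\|\xi\|_\infty\le X}(1+\|\xi\|)^{-6}\,|\tau_D(e_{Q,\xi}^g)|^2 .
\]
We integrate over $g\in U$, sum over $D$, and apply \eqref{eq:tau}. This gives the first assertion. The second follows by Chebyshev's inequality.
\end{proof}

\section{From $\SL_2$ to $\ASL_2$}\label{sec:grids}

The marked point of the grid is not a smooth function of the matrix $M$, so Proposition \ref{prop:dual} does not apply to it. We use one block of small primes instead, and count by mixing in the manner of Eskin and McMullen \cite{EM}.

\begin{prop}\label{prop:grids}
There is $\delta>0$ such that, for every compact $C\subset\bS^2\times\cY_2$ and every smooth $F$ supported in $C$,
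\[
\sum_{D\in\bD,\ D\le X}\Bigl|\tilde\nu_D(F)-\int F\,d(m_{\bS^2}\otimes m_{\cY_2})\Bigr|^2\ll_C\|F\|_{C^3}^2X^{1-3\delta}.
\]
\end{prop}

\begin{proof}
We may assume that $F$ is real and $\SO_3(\bZ)$-invariant, with $\|F\|_{C^3}\le1$. By Theorem \ref{thm:main} we may subtract the average of $F$ along the fibres of $\cY_2\to\cX_2$, and so assume that this average vanishes. Let $H=\ASL_2(\bR)$. We view $F$ as a function of the pair of lattices $(k\bZ^3,h\bZ^3)$, with $k\in\SO_3(\bR)$ and $h\in H$.

For a lattice $L\subset\bQ^3$ in the genus of $\bZ^3$ and a primitive $v\in L$, put $F(L,v)=F(k_vL,a_{\|v\|}k_vL)$. On $\SO_3(\bQ)$-invariant functions of such pairs we define, for this proof,
\[
\cT_p\psi(L,v)=1_{p\nmid\|v\|^2}\sum_{L'\ni v}\psi(L',v),
\]
where $L'$ runs over the $p$-neighbours of $L$. By the proof of Lemma \ref{lem:local}, the terms correspond to the isotropic lines orthogonal to $v$ modulo $p$. There are $1+\bigl(\frac{-D}p\bigr)$ of them if $p\nmid D=\|v\|^2$.

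Let $R=\sqrt X$. Fix a smooth $\varrho\ge0$ of compact support in $(0,\infty)$ with $\varrho\ge1$ on $[\frac12,1]$, and put
\[
\langle\psi,\psi'\rangle=\sum_{v\in\bZ^3_{\rm prim}}\varrho(\|v\|/R)\,\psi(\bZ^3,v)\,\psi'(\bZ^3,v).
\]
This is a multiple of the sum over all classes of pairs $(L,v)$, each weighted by the inverse order of its automorphism group. The neighbour relation is symmetric, so $\cT_p$ is self-adjoint of norm at most $2$.

\begin{claim}\label{cl:count}
There is an absolute $c\in(0,1)$ such that, if $p\ne q$ are odd primes and $n=pq$, then $\langle\cT_p\cT_qF,F\rangle\ll_CR^3n^{-1}+n^{16}R^{3-c}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:count}]
Primitive vectors $v=\gamma^{-t}e_3$ correspond to cosets $\gamma\ASL_2(\bZ)$ in $\SL_3(\bZ)$. Every $g\in\SL_3(\bR)$ can be written as $k^{-1}a_r^{-1}h$ with $k\in\SO_3(\bR)$ and $h\in H$, uniquely up to $\SO_2(\bR)$. Haar measure is $r^2dr\,dk\,dh$ in these coordinates. For $g=\gamma$ we have $r=\|v\|$ and $k=k_v$.

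Let $L'$ be an $n$-neighbour of $\bZ^3$ containing $v$, and suppose $\|v\|^2$ is coprime to $n$. At $p$, the lattice $\bZ_p^3$ is the orthogonal sum of $\bZ_pv$ and a hyperbolic plane. We obtain $L'_p$ by scaling the two isotropic axes by $p$ and $p^{-1}$. The same holds at $q$. Hence $N'=\gamma^{-1}L'$ lies in the finite $\ASL_2(\widehat\bZ)$-orbit of $\diag(n,n^{-1},1)\bZ^3$. For $N'$ in this orbit and any $n$-neighbour $L'$, put
\[
\cC(L',N')=\{\gamma\in\SL_3(\bZ/n^2):\gamma N'=L',\ \|\gamma^{-t}e_3\|^2\text{ is a unit}\}.
\]
This makes sense because both lattices lie between $n\bZ^3$ and $n^{-1}\bZ^3$. The condition $\gamma N'=L'$ implies $v\in L'$, as $L'$ is self-dual. So each $\gamma$ lies in at most four of these sets. They all have the same size, since $\SO_3(\widehat\bZ)\times\ASL_2(\widehat\bZ)$ permutes them transitively.

Choose a left $\SO_2(\bR)$-invariant $\beta\in C_c^\infty(H)$ whose sum over right translates by $\ASL_2(\bZ)$ is $1$ above $C$. Then $\langle\cT_p\cT_qF,F\rangle$ is the sum, over $L'$, $N'$ and the $\gamma\in\SL_3(\bZ)$ that reduce into $\cC(L',N')$, of $\Phi_{L',N'}(\gamma)$, where
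\[
\Phi_{L',N'}(k^{-1}a_r^{-1}h)=\varrho(r/R)\,\beta(h)\,F(k\bZ^3,h\bZ^3)\,F(kL',hN').
\]

For $r\ge1$, conjugation by $a_r$ does not expand $H$, and conjugation by $a_r^{-1}$ contracts the opposite unipotent radical. So if $h$ is bounded, multiplying $g$ on either side by an element within $\eta$ of the identity moves $k$, $\log r$ and $h$ by $O(\eta)$. Thus smoothing $\Phi=\Phi_{L',N'}$ on both sides at scale $\eta$ changes its sum over any subset of $\SL_3(\bZ)$ by $O(\eta R^3)$.

Let $\Gamma(n^2)<\SL_3(\bZ)$ be the principal congruence subgroup. The smoothed sum over a coset of $\Gamma(n^2)$ equals $\int\Phi(g)\langle g\chi_1,\chi_2\rangle\,dg$, where $\chi_1,\chi_2$ are bump functions of integral one on $\SL_3(\bR)/\Gamma(n^2)$, with Sobolev norms $\eta^{-O(1)}$. In unitary representations of $\SL_3(\bR)$ without invariant vectors, matrix coefficients are bounded by a fixed negative power of $\|g\|$ times fixed Sobolev norms \cite{Oh}. On the support of $\Phi$ we have $\|g\|\gg R^{1/2}$. Taking for $\eta$ a small negative power of $R$, we find that the sum of $\Phi$ over each coset is
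\[
\frac1{\covol\Gamma(n^2)}\int\Phi\,dg+O(R^{3-c}).
\]

The errors add up to $O(n^{16}R^{3-c})$. Since the sets $\cC(L',N')$ have equal size, the main terms add up to $O(R^3)$ times the matrix coefficient of $F$ at $t_n$ on the adelic quotient of $\SO_3\times\ASL_2$. Fourier expansion along the fibres identifies the functions of fibre average zero in $L^2(\ASL_2(\bA)/\ASL_2(\bQ))$ with $L^2(\SL_2(\bA)/T)$, where $T$ is the abelian stabilizer of a non-zero vector of $\bQ^2$. By (C) this matrix coefficient is $O(n^{-1})$.
\end{proof}

Let $P=R^{c/33}$, let $\cP$ be the set of primes in $[P/2,P]$, and let $\cA=|\cP|^{-1}\sum_{p\in\cP}\cT_p$. The claim and the bound $\|\cT_p\|\le2$ give $\langle\cA F,\cA F\rangle\ll R^3P^{-1+\eps}$. On $\bS^2(D)$ the function $\cA1$ is a constant $\alpha_D$. By \eqref{eq:split} with $s=1$, we have $\alpha_D\ge\frac13$ for all but $O(XP^{-1+\eps})$ of the $D\le X$. Self-adjointness and the Cauchy--Schwarz inequality give
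\[
\alpha_D^2\,|\bS^2(D)|\,\tilde\nu_D(F)^2\le\sum_{v\in\bS^2(D)}\cA F(\bZ^3,v)^2 .
\]
With (A) we conclude that $\sum_{X/2<D\le X}\tilde\nu_D(F)^2\ll X^{1+\eps}P^{-1}$. The proposition follows by dyadic summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grids}]
Let $\cE_C(D)$ be the supremum of the error over the functions supported in $C$ with $\|F\|_{C^8}\le1$. As in \S\ref{sub:proof}, expand $F$ in Fourier series in finitely many charts of the eight-dimensional homogeneous space. This time we multiply the characters by a smooth cutoff and average them over $\SO_2(\bR)^2$. The resulting functions have $C^3$-norm $O((1+\|\xi\|)^3)$, and $\sum_{\xi\in\bZ^8}(1+\|\xi\|)^{6-16}$ converges. So Proposition \ref{prop:grids} gives $\sum_{D\le X}\cE_C(D)^2\ll_CX^{1-3\delta}$.

Exhaust $\bS^2\times\cY_2$ by compact sets $C_i$. Choose $c_i>0$ so small that $\cE_*(D)=\sum_ic_i\,\cE_{C_i}(D)^2$ satisfies $\sum_{D\le X}\cE_*(D)\le X^{1-3\delta}$ for all $X\ge1$. Then $A=\{D\in\bD:\cE_*(D)\le D^{-2\delta}\}$ has the required properties.
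\end{proof}

\begin{thebibliography}{BHV}

\bibitem[AES]{AES} M. Aka, M. Einsiedler and U. Shapira, \emph{Integer points on spheres and their orthogonal lattices}, Invent. Math. 206 (2016), 379--396; arXiv:1502.04209, with an appendix by R. Zhang.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BB]{BB} V. Blomer and F. Brumley, \emph{Simultaneous equidistribution of toric periods and fractional moments of $L$-functions}, J. Eur. Math. Soc. 26 (2024), 2745--2796.

\bibitem[BBR]{BBR} V. Blomer, F. Brumley and M. Radziwi\l\l, \emph{Joint Linnik problems}, arXiv:2603.05609.

\bibitem[Du]{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem[EL]{EL} M. Einsiedler and E. Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. IH\'ES 129 (2019), 83--127.

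\bibitem[EM]{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem[HK]{HK} T. Horesh and Y. Karasik, \emph{Equidistribution of primitive lattices in $\bR^n$}, Q. J. Math. 74 (2023).

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. 87 (1987), 385--401.

\bibitem[Kh]{Kh} I. Khayutin, \emph{Equidistribution on Kuga--Sato varieties of torsion points on CM elliptic curves}, J. Eur. Math. Soc. 23 (2021); arXiv:1807.08817.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem[Li]{Li} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024), 697--733.

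\bibitem[Lin]{Lin} Yu. V. Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem[LPS]{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Hecke operators and distributing points on $S^2$. II}, Comm. Pure Appl. Math. 40 (1987), 401--420.

\bibitem[Ma]{Ma} H. Maass, \emph{Siegel's modular forms and Dirichlet series}, Lecture Notes in Math. 216, Springer, 1971.

\bibitem[Oh]{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002), 133--192.

\bibitem[Op]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 2026.

\bibitem[Sch]{Sch} W. M. Schmidt, \emph{The distribution of sublattices of $\bZ^m$}, Monatsh. Math. 125 (1998), 37--81.

\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010), 989--1094.

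\end{thebibliography}

\end{document}
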